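\documentclass[prd,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\p{\partial}
\def\rmd{{\rm d}}
\def\cH{{\cal H}}
\def\cM{{\cal M}}
\def\cB{{\cal B}}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\lb{{\bar\ell}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Flushing constraint violations out of the nonlinear Einstein equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calabrese showed, for Maxwell's equations, that adding spatial derivatives of the constraints to the evolution equations damps short wavelength violations and permits Dirichlet boundary conditions on the constraints. No energy estimate was found for the main variables. We construct a system of this kind for the full vacuum Einstein equations, using only the ADM variables, in which violations behave like a viscous fluid in supersonic flow. We prove that its nonlinear initial-boundary value problem is well-posed, with timelike and excision boundaries, and that the main variables obey an energy estimate with no loss of derivatives. We also prove that, as long as the metric, its first derivatives and the extrinsic curvature variable stay bounded, the $L_2$ norm of the constraints is at most $\exp[Ct-(vt-L)_+^2/(4\kappa\mu t)]$ times its initial value. Here $\mu$ is the viscosity, $L$ is the width of the domain, and $C$, $v$, $\kappa$ do not depend on $\mu$. Violations of all wavelengths can thus be damped at any prescribed rate on any bounded background, and this is achieved by making the parabolic terms weak.
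\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a free evolution of Einstein's equations the constraints are solved on the initial slice and afterwards only monitored. Errors in them obey a subsidiary system whose lower order terms can amplify them exponentially. One would therefore like a formulation with two properties. Its initial-boundary value problem should be well-posed also for data that violate the constraints, and the violations should decay whichever spacetime is being computed.

One family of remedies adds friction terms to a hyperbolic formulation \cite{lambda,GMCH,LSKOR}. The usual analysis of these terms covers flat backgrounds or short wavelengths. The strongest rigorous results that we know of beyond this regime use a large damping parameter to prove mode stability of the linearized constraint propagation system on Kerr--de Sitter \cite{HV,HPV} and, recently, on all subextremal Kerr spacetimes \cite{Hintz}.

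A second family makes the constraint propagation parabolic. Detweiler \cite{Det} added such terms to the Arnowitt-Deser-Misner (ADM) equations and obtained a decreasing constraint norm for maximal slicing; see also \cite{YS,Fiske}. Calabrese \cite{Cal} studied the boundary problem for two parabolized forms of Maxwell's equations. He found that Dirichlet conditions on the constraints give an estimate for the constraints, but left open both the estimate for the main system and the extension to General Relativity. Paschalidis \cite{Pas} parabolized the first order ADM system, analyzed its Cauchy problem, and showed exponential damping for perturbations of flat space. Diffusion of the Hamiltonian constraint is now used in binary simulations \cite{DMSB,RP,Eti}.

A scalar model explains our approach. Suppose that a constraint $q$ satisfies
\begin{equation}
q_t=\mu q_{xx}-vq_x+bq\,,\qquad q(t,0)=q(t,L)=0\,,
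\label{Eq:toy}
\end{equation}
where $b>0$ represents the effect of the background. The substitution $q=e^{vx/2\mu}\tilde q$ gives the growth rates
\[
b-\frac{v^2}{4\mu}-\frac{\mu\pi^2n^2}{L^2}\,,\qquad n=1,2,\ldots
\]
If $v=0$, decay requires a large $\mu$. In General Relativity this need not help, because the parabolic terms bring lower order couplings that are themselves proportional to $\mu$. If $v\neq0$, a small $\mu$ overcomes any $b$.

In this paper we realize this mechanism for all four constraints of the nonlinear vacuum equations. Theorem~\ref{Th:decay} gives the decay rate $v^2/(4\kappa\mu)-C$, with no assumption of symmetry, stationarity, special slicing, or closeness to a known solution. Theorem~\ref{Th:main} gives existence, uniqueness and an energy estimate for the main system when all constraints are set to zero on the boundary. Well-posed boundary problems are known for hyperbolic reductions of Einstein's equations, see for instance \cite{FN,KW,KRSW,FS}. To our knowledge none has been established for a parabolized system, and no formulation has been proved to damp the constraints at a prescribed rate on arbitrary backgrounds. Our domains are bounded, so our results do not contain those of \cite{Hintz}.

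Several ingredients are borrowed. The diffusion terms are of the type used in \cite{Det,YS,Pas}. That violations should be made to travel off the grid was stressed in \cite{KWB}, and transport along a chosen vector field also underlies \cite{HV,HPV,Hintz}. We derive the constraint propagation from the Bianchi identities as in \cite{Fri}, and optimize an exponential weight as in \cite{Dav}. The treatment of the hyperbolic sector at the boundary is that of Kreiss, Reula, Sarbach and Winicour \cite{KW,KRSW}. What we add is the supersonic stress (\ref{Eq:Sigma}), the resulting decay estimate, and the analysis of the coupled problem.

We fix some notation. The domain $\Omega\subset\mathbb{R}^3$ is bounded, has smooth boundary, may have holes, and lies in the slab $0\le x^1\le L$. Smooth means smooth up to the boundary. The norms of $L_2(\Omega)$ and of the Sobolev spaces are $\|\cdot\|$ and $\|\cdot\|_{H^k}$, and $H^{-1}$ is the dual of $H^1_0$. The symbol $\p$ stands for all first derivatives and $\p_x$ for the spatial ones. Indices $a,b,c,d$ refer to spacetime, indices $i,j,k,l$ to space, and $C$ denotes constants that may change from line to line.

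Section~\ref{Sec:system} introduces the equations and Sec.~\ref{Sec:decay} estimates the constraints. The main system is treated in Sec.~\ref{Sec:main}, and Sec.~\ref{Sec:conclusion} discusses the scope of the results. Appendix~\ref{App} contains the iteration used in the existence proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The modified ADM system}
\label{Sec:system}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The main variables are $u=(\gamma_{ij},K_{ij},\alpha,\beta^i)$. They define the metric
\[
g=-\alpha^2\rmd t^2+\gamma_{ij}(\rmd x^i+\beta^i\rmd t)(\rmd x^j+\beta^j\rmd t)\,,
\]
with future unit normal $n^a$ and projector $\gamma_{ab}=g_{ab}+n_an_b$, and the constraints
\[
\cH=\tfrac12\left(R+K^2-K_{ij}K^{ij}\right),\qquad \cM_i=D^jK_{ij}-D_iK\,.
\]
Here $D_i$, $\Gamma^i_{jk}$ and $R_{ij}$ belong to $\gamma_{ij}$. We regard the constraints as the density and momentum of a fictitious fluid,
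\begin{equation}
q\equiv(\rho,J_i)=(\cH,\cM_i)\,.
\label{Eq:q}
\end{equation}
Choose three positive constants: a viscosity $\mu$, a sound speed $\sigma$ and a drift speed $U$. Set $V^i=(U\delta^i_1+\beta^i)/\alpha$ and give the fluid the stress
\begin{equation}
\Sigma_{ij}=\alpha\left(\sigma^2\rho\gamma_{ij}+2V_{(i}J_{j)}-\rho V_iV_j\right)
-\mu\left(2\p_{(i}J_{j)}-\gamma_{ij}\gamma^{kl}\p_kJ_l\right),
\label{Eq:Sigma}
\end{equation}
with trace $\Sigma$. The use of partial derivatives keeps second derivatives of the metric out of the constraint propagation system. The evolution equations are
\begin{align}
(\p_t-\pounds_\beta)\gamma_{ij}&=-2\alpha K_{ij}-\mu\rho\gamma_{ij}\,,\label{Eq:gam}\\
(\p_t-\pounds_\beta)K_{ij}&={\cal R}_{ij}-\Sigma_{ij}+\tfrac12\gamma_{ij}(\Sigma-\alpha\rho)\,,\label{Eq:K}\\
(\p_t-\beta^k\p_k)\alpha&=\alpha^2(n^af_a-K)-\tfrac32\mu\alpha\rho\,,\label{Eq:lapse}\\
(\p_t-\beta^k\p_k)\beta^i&=\alpha^2\left(\gamma^{jk}\Gamma^i_{jk}-\gamma^{ij}\p_j\ln\alpha-\gamma^{ij}f_j\right),\label{Eq:shift}
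\end{align}
where ${\cal R}_{ij}=-D_iD_j\alpha+\alpha(R_{ij}+KK_{ij}-2K_{ik}K^k{}_j)$ and the $f_a(t,x)$ are given smooth functions. The system is quasilinear, of first order in time and second order in space. For $q=0$ it reduces to the vacuum ADM equations.

By (\ref{Eq:gam}), the true extrinsic curvature of the slices is
\begin{equation}
\hat K_{ij}=K_{ij}+\frac{\mu\rho}{2\alpha}\gamma_{ij}\,.
\label{Eq:Khat}
\end{equation}
Equations (\ref{Eq:lapse}) and (\ref{Eq:shift}) are therefore the $3+1$ form of the generalized harmonic gauge condition
\begin{equation}
Z_c\equiv\Gamma_c-f_c=0\,,\qquad \Gamma_c=g^{ab}\left(\p_ag_{bc}-\tfrac12\p_cg_{ab}\right).
\label{Eq:Z}
\end{equation}
Since this condition is used to evolve the lapse and shift, the only constraints are $\cH$ and $\cM_i$. We need their propagation in a slightly more general setting.

\begin{lemma}\label{Lem:bianchi}
Let smooth fields satisfy
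\[
(\p_t-\pounds_\beta)\gamma_{ij}=-2\alpha K_{ij}-\psi\gamma_{ij}\,,\qquad
(\p_t-\pounds_\beta)K_{ij}={\cal R}_{ij}-S_{ij}+\tfrac12\gamma_{ij}(S-\alpha\cH)
\]
for some function $\psi$ and symmetric tensor $S_{ij}$. Then
\begin{align}
(\p_t-\pounds_\beta)\cH={}&-\alpha D^i\cM_i-2\cM^iD_i\alpha+(\alpha K+\psi)\cH+K^{ij}S_{ij}
+D^iD_i\psi+\tfrac12\psi(K^2-K_{ij}K^{ij})\,,\label{Eq:Hdot}\\
(\p_t-\pounds_\beta)\cM_i={}&-D^jS_{ij}-\cH D_i\alpha+(\alpha K+\psi)\cM_i
-\tfrac12\left(K_{ij}D^j\psi+KD_i\psi\right).\label{Eq:Mdot}
\end{align}
\end{lemma}

\noindent{\em Proof.} If $\psi=0$, the Einstein tensor of $g$ has energy density $\cH$, momentum density $\cM_i$ and stress $S_{ij}/\alpha$. The two equations are then the projections of the contracted Bianchi identity \cite{Fri,Gou}. At a fixed time, $\p_t\cH$ and $\p_t\cM_i$ are linear in $(\p_t\gamma_{ij},\p_tK_{ij})$. It remains to add their variation under $\delta\gamma_{ij}=-\psi\gamma_{ij}$, $\delta K_{ij}=0$. We have
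\[
\delta\Gamma^l_{ij}=-\delta^l_{(i}D_{j)}\psi+\tfrac12\gamma_{ij}D^l\psi\,,\qquad
\delta R=\psi R+2D^iD_i\psi\,,
\]
and hence
\begin{align*}
\delta\cH&=D^iD_i\psi+\tfrac12\psi R+\psi(K^2-K_{ij}K^{ij})\,,\\
\delta\cM_i&=\psi\cM_i-\gamma^{jk}\delta\Gamma^l_{jk}K_{il}+\delta\Gamma^l_{ij}K^j{}_l
=\psi\cM_i-\tfrac12K_{ij}D^j\psi-\tfrac12KD_i\psi\,.
\end{align*}
These are the terms containing $\psi$ in (\ref{Eq:Hdot}) and (\ref{Eq:Mdot}). \hfill$\blacksquare$
\medskip

Replacing $(\cH,\cM_i,\psi,S_{ij})$ by $(\rho,J_i,\mu\rho,\Sigma_{ij})$ in (\ref{Eq:Hdot})--(\ref{Eq:Mdot}) gives the constraint propagation system. In the divergence of the viscous stress the two terms $\gamma^{kl}\p_i\p_kJ_l$ cancel, so the system has the strongly parabolic form
\begin{equation}
\p_tq=\mu\gamma^{ij}\p_i\p_jq+(A^i+\mu B^i)\p_iq+Bq\,.
\label{Eq:P}
\end{equation}
The matrices $B^i$ are smooth functions of $(g,\p_xg,K_{ij})$, and $B$ is a smooth function of these, of $\mu$ and of $\mu\rho$. The $A^i$ depend only on $g$. The components of $A^k\p_kq$ are
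\begin{align*}
\rho:&\quad \beta^k\p_k\rho-\alpha\gamma^{kl}\p_kJ_l\,,\\
J_i:&\quad \beta^k\p_kJ_i-\alpha\left(\sigma^2\p_i\rho+V_i\gamma^{kl}\p_kJ_l+V^k\p_kJ_i-V_iV^k\p_k\rho\right).
\end{align*}
In the basis $(\rho,P_i)$, with $P_i=J_i-\rho V_i$, the same matrices act as
\begin{equation}
A^k(\rho,P_i)=-U\delta^k_1\,(\rho,P_i)-\alpha\left(P^k,\ \sigma^2\delta^k_i\rho\right).
\label{Eq:A}
\end{equation}
They describe sound waves in a medium moving along the $x^1$ axis with coordinate speed $U$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay of the constraints}
\label{Sec:decay}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Following \cite{Cal}, we impose
\begin{equation}
\cH=0\,,\qquad\cM_i=0\qquad\mbox{on }\p\Omega\,.
\label{Eq:Dir}
\end{equation}
We measure the violations with the energies
\[
E_\theta=\int_\Omega e^{-2\theta x^1}|q|^2\,\rmd^3x\,,\qquad
|q|^2=\langle q,q\rangle=\sigma^2\rho^2+\gamma^{ij}P_iP_j\,.
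\]
We say that a solution is {\em bounded by $\Lambda$} if $\Lambda$ bounds the components of $\alpha$, $\alpha^{-1}$, $\beta^i$, $\gamma_{ij}$, $\gamma^{ij}$, $K_{ij}$ and $\p g$.

\begin{theorem}\label{Th:decay}
Let $0<\mu\le1$. Consider a smooth solution of (\ref{Eq:q})--(\ref{Eq:K}) and (\ref{Eq:Dir}), with any lapse and shift, on a finite or infinite time interval starting at $t=0$. Suppose that it is bounded by $\Lambda$ and that, for constants $v$ and $\kappa$,
\begin{equation}
U-\sigma\alpha\sqrt{\gamma^{11}}\ge v>0\,,\qquad\gamma^{11}\le\kappa\,.
\label{Eq:super}
\end{equation}
There is a constant $C$, depending only on $\Lambda$, $U$ and $\sigma$, such that
\begin{equation}
\frac{\rmd}{\rmd t}E_\theta\le2\left(C-v\theta+\kappa\mu\theta^2\right)E_\theta
\qquad\mbox{for }\ 0\le\theta\le\frac{v}{2\kappa\mu}\,.
\label{Eq:Edot}
\end{equation}
Consequently, with $(\cdot)_+$ denoting the positive part,
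\begin{equation}
E_0(t)^{1/2}\le\exp\left[Ct-\frac{(vt-L)_+^2}{4\kappa\mu t}\right]E_0(0)^{1/2}\,.
\label{Eq:gauss}
\end{equation}
\end{theorem}

\noindent{\em Proof.} The trace of (\ref{Eq:gam}) bounds $\mu\rho$ in terms of $\Lambda$. Thus $B$ and $B^i$ are bounded independently of $\mu$. So are $A^i$, the coefficients of $\langle\cdot,\cdot\rangle$, and the first derivatives of both. Writing $W=e^{-2\theta x^1}$, we obtain from (\ref{Eq:P})
\[
\frac{\rmd}{\rmd t}E_\theta\le CE_\theta+2\int_\Omega W\langle q,A^i\p_iq\rangle\,\rmd^3x
+2\mu\int_\Omega W\langle q,\gamma^{ij}\p_i\p_jq+B^i\p_iq\rangle\,\rmd^3x\,.
\]
We integrate by parts; all boundary terms vanish by (\ref{Eq:Dir}).

According to (\ref{Eq:A}), the form
\[
\langle q,A^kq'\rangle=-U\delta^k_1\langle q,q'\rangle-\alpha\sigma^2(\rho P'^k+\rho'P^k)
\]
is symmetric. Since $2\sigma|\rho P^1|\le\sqrt{\gamma^{11}}\,|q|^2$, condition (\ref{Eq:super}) gives $\langle q,A^1q\rangle\le-v|q|^2$. Hence
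\[
2\int_\Omega W\langle q,A^i\p_iq\rangle\,\rmd^3x\le2\theta\int_\Omega W\langle q,A^1q\rangle\,\rmd^3x+CE_\theta\le(C-2v\theta)E_\theta\,.
\]
Let ${\cal D}=\int_\Omega W\gamma^{ij}\langle\p_iq,\p_jq\rangle\,\rmd^3x$. The term proportional to $\mu$ is at most
\begin{equation}
-2\mu{\cal D}+\mu\left(4\theta\sqrt\kappa+C\right)\sqrt{E_\theta{\cal D}}
\le\frac\mu8\left(4\theta\sqrt\kappa+C\right)^2E_\theta\le\left(2\kappa\mu\theta^2+C\right)E_\theta\,.
\label{Eq:diff}
\end{equation}
The last step uses $\mu\le1$ and $\mu\theta\sqrt\kappa\le U/(2\sqrt\kappa)\le C$. This proves (\ref{Eq:Edot}).

Because $e^{-2\theta L}E_0\le E_\theta\le E_0$, integration yields
\[
E_0(t)^{1/2}\le\exp\left[Ct-\theta(vt-L)+\kappa\mu\theta^2t\right]E_0(0)^{1/2}\,.
\]
For a given $t>0$ the value $\theta=(vt-L)_+/(2\kappa\mu t)$ is allowed, and gives (\ref{Eq:gauss}). \hfill$\blacksquare$
\medskip

Condition (\ref{Eq:super}) says that the flow is supersonic, and for given $\Lambda$ it is met by taking $U$ large enough. For any rate $\lambda>0$, the choice $\mu\le\min\{1,v^2/[16\kappa(\lambda+C)]\}$ then gives
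\begin{equation}
E_0(t)^{1/2}\le e^{-\lambda t}E_0(0)^{1/2}\qquad\mbox{for }t\ge2L/v\,.
\label{Eq:rate}
\end{equation}
Before that time the norm can grow by at most $e^{2CL/v}$, a factor independent of $\lambda$. The weighted norm $E_\theta^{1/2}$ with $\theta=v/(2\kappa\mu)$ decreases from the start, at a rate of at least $v^2/(4\kappa\mu)-C$, as in the model (\ref{Eq:toy}).

For $\theta=0$ the proof does not use (\ref{Eq:super}), and applies to any $\mu>0$ if $C$ may depend on $\mu$. Data that satisfy the constraints therefore always evolve into vacuum spacetimes. Retaining half of the first term of (\ref{Eq:diff}) gives $\rmd E_0/\rmd t+\mu{\cal D}\le CE_0$, which expresses the additional damping of short wavelengths.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main system}
\label{Sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Boundary conditions}

Let $s_i$ be the outward unit normal of $\p\Omega$ in a slice. We designate each component of $\p\Omega$ as either {\em timelike}, $|\beta^is_i|<\alpha$, or an {\em excision} surface, $\beta^is_i<-\alpha$. A metric is {\em admissible} if it satisfies these inequalities, $\alpha>0$, and $\gamma_{ij}$ is positive definite. From now on constants may depend on $\mu$ and on the margins in these conditions. The $L_2$ norm on the timelike components is written $\|\cdot\|_\p$.

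On an excision surface we impose (\ref{Eq:Dir}) and nothing else. On a timelike component six further conditions are needed. Let $\nu^a$ be the outward unit normal of its world tube, and $\tau^a$ the future unit vector tangent to the tube and orthogonal to its sections $t={\rm const}$. Set $\ell=\tau+\nu$ and $\lb=\tau-\nu$, and let $A,B$ label an orthonormal basis of the sections. For a given smooth symmetric tensor $G_{ab}$ on the tube we require that
\begin{equation}
\mbox{the $\ell\ell$, $\ell\lb$, $\ell A$ and trace-free $AB$ components of }\ \ell^c\p_cg_{ab}-G_{ab}\ \mbox{ vanish.}
\label{Eq:Somm}
\end{equation}
This is a simplified version of the Sommerfeld conditions of \cite{KW,KRSW}.

Smooth admissible initial data determine, through the evolution equations, a formal Taylor series in $t$. We call them {\em compatible} if this series satisfies (\ref{Eq:Dir}) and (\ref{Eq:Somm}) to all orders. They need not satisfy the constraints. In particular, compatibility is unaffected by perturbations supported in the interior.

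For the difference $\delta u$ of two solutions we use the norm
\[
\|\delta u\|_*^2=\|\delta g\|_{H^1}^2+\|\delta K_{ij}\|^2\,,
\]
which is the usual energy norm of hyperbolic systems of second order in space.

\begin{theorem}\label{Th:main}
For any positive $\mu$, $\sigma$, $U$, the problem (\ref{Eq:q})--(\ref{Eq:shift}), (\ref{Eq:Dir}), (\ref{Eq:Somm}) has the following properties.

(i) Compatible data have a unique smooth admissible solution on some interval $[0,T]$, $T>0$.

(ii) Let $\bar u$ be a smooth admissible solution on an arbitrary finite interval $[0,T]$. All compatible data in a $C^\infty$ neighborhood of $\bar u(0)$ have solutions on $[0,T]$, with the same $f_a$ and $G_{ab}$. These tend to $\bar u$ in $C^1$ as the data tend to $\bar u(0)$.

(iii) Two smooth admissible solutions on $[0,T]$ with the same $f_a$ satisfy
\begin{equation}
\|\delta u(t)\|_*^2+\int_0^t\|\delta q\|^2\rmd t'\le C\left(\|\delta u(0)\|_*^2+\int_0^t\|\delta G\|_\p^2\,\rmd t'\right),
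\label{Eq:main}
\end{equation}
where $C$ depends on $T$ and on bounds for finitely many derivatives of the solutions and data. The same estimate holds for the equations linearized about any smooth admissible solution.
\end{theorem}

We first rewrite the problem as wave equations coupled to (\ref{Eq:P}), which gives existence. We then prove (\ref{Eq:main}), which implies uniqueness.

\subsection{Reduction and existence}

We drop the identification (\ref{Eq:q}) and treat $g$ and $q=(\rho,J_i)$ as independent fields. We {\em define} $K_{ij}$ by (\ref{Eq:gam}) and $\Sigma_{ij}$ by (\ref{Eq:Sigma}). Set $e=\cH-\rho$ and $e_i=\cM_i-J_i$, and define $e_{ij}$ by
\begin{equation}
(\p_t-\pounds_\beta)K_{ij}={\cal R}_{ij}-S_{ij}+\tfrac12\gamma_{ij}(S-\alpha\cH)\,,\qquad S_{ij}=\Sigma_{ij}+\alpha e_{ij}\,.
\label{Eq:eij}
\end{equation}
This is possible because $S_{ij}\mapsto S_{ij}-\frac12\gamma_{ij}S$ is invertible. We collect these residuals into the tensor $\Delta_{ab}=e\,n_an_b+2n_{(a}e_{b)}+e_{ab}$. The original equations (\ref{Eq:q})--(\ref{Eq:shift}) are equivalent to $\Delta_{ab}=0$, $Z_a=0$.

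The projections of the Einstein tensor of $g$ are given by the same formulas as $e$, $e_i$, $e_{ij}$, with $q$ set to zero and $K_{ij}$ replaced by $\hat K_{ij}$. In view of (\ref{Eq:Khat}), the Einstein tensor differs from $\Delta_{ab}$ by a smooth function of $(g,\p g,q,\p q)$. A time derivative of $q$ enters only the spatial projection, through $\p_t(\hat K_{ij}-K_{ij})$, and contributes $\mu\alpha^{-2}\gamma_{ab}\p_t\rho$. After trace reversal,
\begin{equation}
{}^{(4)}\!R_{ab}=\Delta_{ab}-\tfrac12g_{ab}\Delta^c{}_c+\frac{1}{2\alpha^2}(Q\,\p_tq)_{ab}+\ldots\,,\qquad
(Qq)_{ab}\equiv\mu\rho\,(3n_an_b-\gamma_{ab})\,,
\label{Eq:Ric}
\end{equation}
where the dots depend only on $(g,\p g,q,\p_xq)$.

As in the standard harmonic reduction, we impose
\begin{equation}
\Delta_{ab}=\nabla_{(a}Z_{b)}-\tfrac12g_{ab}\nabla^cZ_c\,.
\label{Eq:red}
\end{equation}
Write $\Box=g^{cd}\p_c\p_d$. Since ${}^{(4)}\!R_{ab}-\nabla_{(a}\Gamma_{b)}+\frac12\Box g_{ab}$ contains no second derivatives and $g^{00}=-\alpha^{-2}$, Eq.~(\ref{Eq:red}) takes the form
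\begin{equation}
\Box g=g^{00}Q\,\p_tq+{\cal F}(t,x,g,\p g,q,\p_xq)
\label{Eq:W}
\end{equation}
with ${\cal F}$ smooth.

On timelike components we supplement (\ref{Eq:Somm}) with $Z_a=0$. Let $X_{c|ab}=\p_cg_{ab}$. From $g^{ab}=-\ell^{(a}\lb^{b)}+\delta^{ab}_{\rm sec}$, where the last term is the inverse metric of the sections, we find
\begin{align*}
2\Gamma_\ell&=-X_{\ell|AA}-X_{\lb|\ell\ell}+2X_{A|A\ell}\,,\\
2\Gamma_B&=-X_{\ell|\lb B}-X_{\lb|\ell B}+2X_{A|AB}+X_{B|\ell\lb}-X_{B|AA}\,,\\
2\Gamma_\lb&=-X_{\ell|\lb\lb}-X_{\lb|AA}+2X_{A|A\lb}\,.
\end{align*}
Let $\Pi_0$ project symmetric tensors onto the six components listed in (\ref{Eq:Somm}), and let $\Pi_1$, $\Pi_2$, $\Pi_3$ project onto the $AA$, $\lb B$ and $\lb\lb$ components. The ten boundary conditions then read
\begin{equation}
\cB g\equiv\left(\ell^c-N^c\right)\p_cg={\cal G}(t,x,g)\,,\qquad \Pi_mN^c\Pi_{m'}=0\quad\mbox{for }m'\ge m\,.
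\label{Eq:B}
\end{equation}
Here $\ell^c$, $\Pi_m$ and the matrices $N^c$ are smooth functions of $(x,g)$, and ${\cal G}$ is linear in $(G_{ab},f_a)$. We call (\ref{Eq:W}), (\ref{Eq:P}), (\ref{Eq:B}) and $q|_{\p\Omega}=0$ the {\em reduced problem}.

We shall use two known linear results. In both, $g$ is a given smooth admissible metric, and the constants depend on its $C^1$ norm.

The first is from \cite{KRSW}, Theorem 1, Lemma 1 and Sec.~III. For smooth tensors $w$ there is an energy $\cE$, equivalent to $\|w\|_{H^1}^2+\|\p_tw\|^2$, such that
\begin{equation}
\frac{\rmd\cE}{\rmd t}\le C\left(\cE+\cE^{1/2}\|\Box w\|+\|\cB w\|_\p^2\right).
\label{Eq:wave}
\end{equation}
Moreover, prescribing smooth $\Box w$ and $\cB w$ that vanish for $t\le0$ determines a smooth $w$ that vanishes for $t\le0$. To see (\ref{Eq:wave}), use a norm on tensors that equals $(\sum_m\epsilon^m|\Pi_mw|^2)^{1/2}$ on the timelike boundary. Contract the stress tensor of $w$ with a future timelike field that equals $\tau+\nu/2$ there. The incoming flux is
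\[
\tfrac12|\p_\ell w|^2-\tfrac14\Big(|\p_\tau w|^2+|\p_\nu w|^2+\sum_A|\p_Aw|^2\Big)\,.
\]
The triangular form of $N^c$ gives $|N^c\p_cw|^2\le C\epsilon|\p w|^2$, so for small $\epsilon$ the flux is at most $|\cB w|^2$. Excision surfaces are not included in \cite{KRSW}, but they are spacelike future boundaries. Their flux has the favorable sign, and near them one solves a pure Cauchy problem.

The second result concerns the Dirichlet problem for $\p_t-\mu\gamma^{ij}\p_i\p_j$ (\cite{Evans}, Secs.~6.3 and 7.1). It has a smooth solution for smooth sources that vanish for $t\le0$. If $p|_{\p\Omega}=0$, multiplication by $\p_tp$ and elliptic regularity give
\begin{equation}
\frac{\rmd\cE'}{\rmd t}+\|\p_tp\|^2+\|p\|_{H^2}^2\le C\left(\cE'+\|\p_tp-\mu\gamma^{ij}\p_i\p_jp\|^2\right),
\label{Eq:heat}
\end{equation}
with $\cE'$ equivalent to $\|p\|_{H^1}^2$.

The next lemma is deduced from these results in Appendix~\ref{App}.

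\begin{lemma}\label{Lem:iter}
Let $(g_*,q_*)$ be smooth on $[0,T]\times\bar\Omega$, with $g_*$ admissible and $q_*|_{\p\Omega}=0$. Suppose that its residuals in (\ref{Eq:W}), (\ref{Eq:P}) and (\ref{Eq:B}) vanish to infinite order at $t=0$. For each $\delta>0$ there is an $\varepsilon>0$ with the following property. If the residuals are smaller than $\varepsilon$ in $C^{10}$, the reduced problem has a smooth admissible solution on $[0,T]$ which lies within $\delta$ of $(g_*,q_*)$ in $C^2$ and has the same Taylor series at $t=0$. The number $\varepsilon$ is uniform when $T$ and the $C^{12}$ norm of $(g_*,q_*)$ are bounded and the admissibility margins are fixed.
\end{lemma}

\noindent{\em Proof of existence in (i) and (ii).} Compatible data give formal series for $g$ and for $q=(\cH,\cM_i)$. These satisfy the reduced problem formally, and the coefficients of $q$ vanish on $\p\Omega$. We sum them by Borel's method, multiplying the term of order $m$ by a cutoff $\chi(t/\epsilon_m)$. The result $(g_*,q_*)$ has residuals that vanish to infinite order at $t=0$. They are small on $[0,T]$ if $T$ is small, and Lemma~\ref{Lem:iter} applies.

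For (ii) we sum the difference between the series of the data and that of $\bar u$, and add it to $(\bar g,\bar q)$. The terms with $m\le12$, taken with $\epsilon_m=1$, are small in $C^{12}$ for nearby data. The others are made small by the choice of $\epsilon_m$. The residuals are then small on all of $[0,T]$, and Lemma~\ref{Lem:iter} applies again. Closeness of $(g,q)$ in $C^2$ implies closeness of $u$ in $C^1$.

It remains to show that these solutions solve the original problem. By (\ref{Eq:gam}) and (\ref{Eq:eij}), Lemma~\ref{Lem:bianchi} holds with $\psi=\mu\rho$ and $S_{ij}=\Sigma_{ij}+\alpha e_{ij}$. Subtracting (\ref{Eq:P}) leaves
\begin{align*}
(\p_t-\pounds_\beta)e&=-\alpha D^ie_i-2e^iD_i\alpha+(\alpha K+\mu\rho)e+\alpha K^{ij}e_{ij}\,,\\
(\p_t-\pounds_\beta)e_i&=-D^j(\alpha e_{ij})-eD_i\alpha+(\alpha K+\mu\rho)e_i\,.
\end{align*}
These differ from the projections of $\nabla^a\Delta_{ab}=0$ only by undifferentiated terms linear in $\Delta_{ab}$. Thus $\nabla^a\Delta_{ab}$ is a linear combination of components of $\Delta_{ab}$, with smooth coefficients. Inserting (\ref{Eq:red}), we find that $\nabla^a\nabla_aZ_b$ is linear and homogeneous in $Z_a$ and $\nabla_aZ_b$.

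The Cauchy data of $Z_a$ vanish, because they do for the formal series, and $Z_a=0$ on the timelike boundary. Uniqueness for the linear Dirichlet problem gives $Z_a=0$, and then $\Delta_{ab}=0$ by (\ref{Eq:red}). \hfill$\blacksquare$

\subsection{The energy estimate}

The norm $\|\delta u\|_*$ controls $\delta q$ only in $H^{-1}$, whereas (\ref{Eq:W}) contains derivatives of $q$. A direct use of (\ref{Eq:wave}) would therefore lose derivatives. We avoid this by first subtracting from $\delta g$ the part that is driven by the constraints.

\medskip
\noindent{\em Proof of (iii).} Let $h=\delta g$ and $p=\delta q$, and evaluate $\Box$, $Q$ and $\cB$ on the first solution. We write $O_1$ for any linear combination of $h$, $\p_xh$ and $\delta K_{ij}$ with smooth coefficients, so that $\|O_1\|\le C\|\delta u\|_*$.

The terms containing $\rho$ in (\ref{Eq:gam}) and (\ref{Eq:lapse}) contribute exactly $Qq$ to $\p_tg$, with the same $Q$ as in (\ref{Eq:Ric}). Taking differences in (\ref{Eq:gam}), (\ref{Eq:lapse}), (\ref{Eq:shift}) and in the reduced problem, we get
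\begin{align}
\p_th-Qp&=O_1\,,\label{Eq:d1}\\
\p_tp&=(\cL+\lambda_0)p+O_1\,,&p|_{\p\Omega}&=0\,,\label{Eq:d2}\\
\Box h&=g^{00}Q\,\p_tp+b^i\p_ip+bp+O_1\,,&|\cB h|&\le C(|h|+|\delta G|)\,.\label{Eq:d3}
\end{align}
The matrices $b^i$ and $b$ are smooth, and $\cL(t)$ equals $\mu\gamma^{ij}\p_i\p_j$ plus lower order spatial terms. We take the constant $\lambda_0$ so large that $-\cL$ is coercive on $H^1_0$. The Dirichlet inverse $\cL^{-1}:H^{-1}\to H^1_0$ is then bounded uniformly in $t$. Equation (\ref{Eq:gam}) also gives
\begin{equation}
\|\delta u\|_*\le C\left(\|h\|_{H^1}+\|\p_th-Qp\|\right).
\label{Eq:equiv}
\end{equation}
Define
\[
I(t)=\|\delta u(0)\|_*^2+\int_0^t\left(\|\delta u\|_*^2+\|\delta G\|_\p^2\right)\rmd t'\,,
\]
and call a function $F$ {\em controlled} if $\int_0^t\|F\|^2\rmd t'\le CI(t)$ for all $t\le T$.

{\em Step 1: a potential for the constraints.} Set $r=\cL^{-1}p$. The difference of the constraints has the form $p=\p_xO_1+O_1$, so $\|r\|_{H^1}\le C\|\delta u\|_*$. Because $p$ vanishes on the boundary, $\cL^{-1}\cL p=p$. This is where (\ref{Eq:Dir}) is used. It follows from (\ref{Eq:d2}) that
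\begin{equation}
\p_tr=p+\zeta=\cL r+\zeta\,,\qquad\zeta=\lambda_0r+\cL^{-1}\left(O_1-(\p_t\cL)r\right).
\label{Eq:r}
\end{equation}
Since $\p_t\cL$ maps $H^1$ to $H^{-1}$, we have $\|\zeta\|_{H^1}\le C\|\delta u\|_*$. Applying (\ref{Eq:heat}) to $r$ yields
\begin{equation}
\|r(t)\|_{H^1}^2+\int_0^t\left(\|\p_tr\|^2+\|r\|_{H^2}^2\right)\rmd t'\le CI(t)\,.
\label{Eq:rest}
\end{equation}
In particular $p=\cL r$ is controlled.

{\em Step 2: removal of the rough sources.} We insert $\p_t^2r=\p_tp+\p_t\zeta$ and $\p_ip=\p_i\p_tr-\p_i\zeta$ into $\Box(h-Qr)$. By (\ref{Eq:d3}) the term $\p_tp$ cancels, and
\[
\Box(h-Qr)=g^{00}\p_t\Psi+\mbox{controlled terms}\,,
\]
where
\[
\Psi=d^i\p_ir-Q\zeta\,,\qquad d^i=(b^i-2g^{0i}Q)/g^{00}\,.
\]
Step 1 shows that $\int_0^t\|\Psi\|_{H^1}^2\rmd t'\le CI(t)$.

Extend $\Psi$ to $\mathbb{R}^3$ by an extension operator that is bounded on every $H^k$. Let $\Theta=(1-\delta^{ij}\p_i\p_j)^{1/2}$ and solve, on $\mathbb{R}^3$,
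\[
\p_ty+\Theta y=\Psi\,,\qquad y(0)=0\,.
\]
Taking the squared $H^1(\mathbb{R}^3)$ norm of both sides and integrating in time gives
\begin{equation}
\|y(t)\|_{H^{3/2}(\mathbb{R}^3)}^2+\int_0^t\left(\|\p_ty\|_{H^1(\mathbb{R}^3)}^2+\|y\|_{H^2(\mathbb{R}^3)}^2\right)\rmd t'\le CI(t)\,.
\label{Eq:yest}
\end{equation}
Since $\p_t^2y=\p_t\Psi-\Theta\p_ty$, the function $\Box y-g^{00}\p_t\Psi$ is controlled. Therefore $\Box w$ is controlled, where
\[
w=h-Qr-y\,.
\]

{\em Step 3: the wave estimate.} On the boundary $r=\p_tr=0$, so
\[
|\cB w|\le C\left(|h|+|\delta G|+|\p_xr|+|\p y|\right).
\]
The trace theorem, (\ref{Eq:rest}) and (\ref{Eq:yest}) give $\int_0^t\|\cB w\|_\p^2\,\rmd t'\le CI(t)$. In $\p_tw$ the terms containing $\zeta$ cancel, leaving
\begin{equation}
\p_tw=(\p_th-Qp)-(\p_tQ)r-d^i\p_ir+\Theta y\,.
\label{Eq:wt}
\end{equation}
By (\ref{Eq:d1}), the initial energy of $w$ is thus at most $C\|\delta u(0)\|_*^2$. Estimate (\ref{Eq:wave}) now yields
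\[
\|w(t)\|_{H^1}^2+\|\p_tw(t)\|^2\le CI(t)\,.
\]
The definition of $w$ and Eqs.~(\ref{Eq:rest})--(\ref{Eq:wt}) give the same bound for $\|h\|_{H^1}^2+\|\p_th-Qp\|^2$. By (\ref{Eq:equiv}), $\|\delta u(t)\|_*^2\le CI(t)$. Gronwall's lemma and the fact that $p$ is controlled prove (\ref{Eq:main}).

Linearized solutions also satisfy (\ref{Eq:d1})--(\ref{Eq:equiv}), so the proof applies to them unchanged. \hfill$\blacksquare$

\subsection{Attraction to the constraint surface}

Theorem~\ref{Th:decay} assumes a bound on the solution. Theorem~\ref{Th:main} supplies it near every vacuum solution, with a value of $\Lambda$ that does not depend on $\mu$.

\begin{corollary}
Let $\bar g$ be a smooth admissible vacuum metric on $[0,T]\times\bar\Omega$. Take $f_a=\Gamma_a(\bar g)$ and let $G_{ab}$ be $\ell^c\p_cg_{ab}$ evaluated on $\bar g$. Fix $\sigma$, $U$, $v$, $\kappa$ and $\Lambda$ so that $\bar g$ satisfies the hypotheses of Theorem~\ref{Th:decay} with strict inequalities. Then, for each $\mu\in(0,1]$, all compatible data in a neighborhood of those of $\bar g$ have solutions on $[0,T]$, and these obey (\ref{Eq:gauss}). The neighborhood may depend on $\mu$ and $T$, but $C$ depends only on $\Lambda$, $U$ and $\sigma$.

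If $\bar g$ satisfies the same bounds for all $t\ge0$, the constraints of every smooth linearized solution obey (\ref{Eq:gauss}) for all $t$.
\end{corollary}

\noindent{\em Proof.} The metric $\bar g$ solves the problem for every $\mu$, with $\bar q=0$. By Theorem~\ref{Th:main}(ii), nearby solutions exist on $[0,T]$ and satisfy the hypotheses of Theorem~\ref{Th:decay}. Since $\bar q=0$, the linearized constraints satisfy (\ref{Eq:P}) and (\ref{Eq:Dir}) with the coefficients of $\bar g$, and the proof of Theorem~\ref{Th:decay} applies to them. \hfill$\blacksquare$
\medskip

An example is a subextremal Kerr black hole in Kerr-Schild coordinates. Let $\Omega$ be a shell whose inner boundary is a surface of constant radius between the two horizons, and whose outer boundary is one outside the event horizon. Every constraint violating mode $e^{st}$ of the linearized problem then has ${\rm Re}\,s\le C-v^2/(4\kappa\mu)$. This bound tends to $-\infty$ as $\mu\to0$.

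%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}
\label{Sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the remedy proposed in \cite{Cal} can be carried out for the nonlinear vacuum Einstein equations, with no auxiliary variables. Setting the four constraints to zero on the boundary leads to a well-posed problem for the main system. At an excision surface, where \cite{Cal} suggested these conditions, no others are needed. A supersonic drift then damps all wavelengths at any desired rate.

The decay estimate holds only while the solution remains bounded. We have not proved global existence, and gauge instabilities are not affected by the method. The errors that a violation produces in the metric before it leaves the domain are bounded by (\ref{Eq:main}), but they are not undone. The argument also needs a boundary, since no analogue of the coordinate $x^1$ exists on a closed manifold. We have not revisited the two Maxwell systems of \cite{Cal}.

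The chief practical objection to parabolic terms is that explicit schemes need a time step of order $(\Delta x)^2/\mu$. Here, lowering $\mu$ relaxes this restriction and improves the decay bound at the same time. On the other hand, the model (\ref{Eq:toy}) has boundary layers of width $\mu/v$, which a grid would have to resolve, and the constants in Theorem~\ref{Th:main} depend on $\mu$. All our results concern the continuum problem. A stable discretization, and numerical tests of it, remain to be carried out.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An iteration for the reduced problem}
\label{App}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Lemma~\ref{Lem:iter} with the exponentially weighted iteration that is customary for hyperbolic boundary problems \cite{BS}. The point to be checked is that the coupling to the parabolic sector loses no derivatives.

Write $g=g_*+h$, $q=q_*+p$ and $z=(h,p)$. All corrections and residuals are extended by zero to $t<0$. A solution of the reduced problem is a fixed point of the map $z\mapsto z'=(h',p')$ defined by
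\begin{align}
g^{ab}\p_a\p_bh'&=F_1(t,x,h,\p h,p,\p p)+R_1\,,&\cB h'&=F_3(t,x,h)+R_3\,,\label{Eq:it1}\\
\p_tp'-\mu\gamma^{ij}\p_i\p_jp'&=F_2(t,x,h,\p h,p,\p_xp)+R_2\,,&p'|_{\p\Omega}&=0\,.\label{Eq:it2}
\end{align}
The coefficients on the left are those of $g_*+h$. The $R_m$ are the residuals, up to sign, and the $F_m$ are smooth and vanish for $z=0$. Note that $F_2$ contains neither $\p^2h$ nor $\p_tp$. By the linear results quoted in Sec.~\ref{Sec:main}, $z'$ is smooth and vanishes for $t\le0$ whenever this is true of $z$ and $g$ is admissible.

For $\eta\ge1$ and integer $s\ge0$ let
\[
\|w\|_s^2=\sum_{m\le s}\int_0^Te^{-2\eta t}\|\p^mw\|^2\rmd t\,,
\]
and let $|w|_s$ be the corresponding norm on the timelike boundary. Let $[w]_s$ be the maximum of the derivatives of $w$ of order at most $\lfloor s/2\rfloor+2$. For functions that vanish for $t\le0$, integration by parts in $t$, the trace inequality and interpolation in $x$ give, respectively,
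\begin{equation}
\eta\|w\|_s\le\|\p_tw\|_s\,,\qquad
\eta^{1/2}|w|_s\le C\|w\|_{s+1}\,,\qquad
\eta^{1/2}\|\p_xw\|_s\le C\left(\|\p_tw\|_s+\|\p_x^2w\|_s\right).
\label{Eq:elem}
\end{equation}
We set
\[
X=\|h\|_{s+1}\,,\qquad Y=\|\p_tp\|_s+\|\p_x^2p\|_s\,,\qquad {\cal N}_s(z)=\eta^{1/2}X+Y\,,
\]
define $X'$ and $Y'$ likewise, and put $\varrho_s=\|R_1\|_s+\|R_2\|_s+|R_3|_s$. By (\ref{Eq:elem}), ${\cal N}_s(z)$ controls $\|z\|_{s+1}$. Below, $C$ may depend on $s$, on a bound for $[z]_s$ and on the $C^{s+2}$ norm of $(g_*,q_*)$, but not on $\eta$.

Multiplying (\ref{Eq:wave}) and (\ref{Eq:heat}) by $e^{-2\eta t}$ and integrating, we find for large $\eta$
\begin{equation}
\eta\|w\|_1\le C\left(\|\Box w\|_0+\eta^{1/2}|\cB w|_0\right),\qquad
\|\p_tp\|_0+\|\p_x^2p\|_0\le C\|\p_tp-\mu\gamma^{ij}\p_i\p_jp\|_0\,.
\label{Eq:base}
\end{equation}
We localize, flatten the boundary, and apply (\ref{Eq:base}) to the time and tangential derivatives of $h'$ and $p'$ of order at most $s$. Two kinds of terms arise.

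First, there are derivatives of the $F_m$. In each term of the chain rule at most one factor fails to be bounded by $[z]_s$. Together with (\ref{Eq:elem}), this gives
\[
\|F_1\|_s\le C(X+Y)\,,\qquad\|F_2\|_s\le C(X+\eta^{-1/2}Y)\,,\qquad\eta^{1/2}|F_3|_s\le CX\,.
\]

Second, there are commutators, in which a coefficient carries $m\le s$ derivatives. The unknown then appears with at most $s+1$ derivatives of $h'$ in the interior, at most $s$ derivatives of $h'$ on the boundary, or at most $s$ derivatives of $(p',\p_xp')$. If $m\le s/2$ the coefficient is bounded. If $m>s/2$ we split it into its value at $h=0$, which is bounded, and a remainder. The remainder has weighted $L_2$ norm at most $C\|h\|_s$, or $C|h|_s$ on the boundary, and it multiplies a factor bounded by $[z']_s$. The commutators thus contribute at most $C(X'+[z']_sX)$ to the right side of the first estimate in (\ref{Eq:base}), and $C(\eta^{-1/2}Y'+[z']_sX)$ to that of the second.

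The remaining derivatives are obtained by induction on the number of normal derivatives. Both types of boundary are noncharacteristic, so the differentiated equations can be solved for their highest normal derivative. The wave equation is differentiated at most $s-1$ times for this purpose. The sources and commutators then have one derivative to spare, which supplies the factor $\eta$ by (\ref{Eq:elem}). The parabolic equation is differentiated at most $s$ times, and the term coming from $\p_tp'$ has two fewer normal derivatives than the term being estimated. Altogether,
\begin{align*}
\eta X'&\le C\left(X'+(1+[z']_s)X+Y+\eta^{1/2}\varrho_s\right),\\
Y'&\le C\left(\eta^{-1/2}(Y'+Y)+(1+[z']_s)X+\varrho_s\right).
\end{align*}
For large $\eta$ the terms $X'$ and $Y'$ on the right can be absorbed, and
\begin{equation}
{\cal N}_s(z')\le C\eta^{-1/2}\left(1+[z']_s\right){\cal N}_s(z)+C\varrho_s\,.
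\label{Eq:step}
\end{equation}

We now iterate, starting from $z_0=0$. Take $s=10$. We may assume that $\delta\le1$ is so small that $[z]_{10}\le\delta$ preserves half of the admissibility margins. This fixes $C$ in (\ref{Eq:step}), and we fix a large $\eta$ with $C\eta^{-1/2}\le1/4$. Sobolev's inequality on $(-\infty,T]\times\Omega$ gives $[z]_{10}\le C_1{\cal N}_{10}(z)$, with $C_1$ uniform for bounded $T$. If ${\cal N}_{10}(z)\le\delta/C_1$, then (\ref{Eq:step}) implies
\[
{\cal N}_{10}(z')\le\frac{\delta}{4C_1}+\frac14{\cal N}_{10}(z')+C\varrho_{10}\,.
\]
Hence ${\cal N}_{10}(z')\le\delta/C_1$ as soon as $C\varrho_{10}\le\delta/(2C_1)$. This condition determines $\varepsilon$. All iterates $z_n$ are then defined and satisfy $[z_n]_{10}\le\delta$.

Let $s\ge11$ and suppose that ${\cal N}_{s-1}(z_n)$ is bounded. Since $\lfloor s/2\rfloor+5\le s$, Sobolev's inequality bounds $[z_n]_s$. With a larger $\eta$, which only changes the norms to equivalent ones, (\ref{Eq:step}) becomes ${\cal N}_s(z_{n+1})\le\frac12{\cal N}_s(z_n)+C\varrho_s$. By induction the iterates are bounded in every Sobolev norm on the same interval $[0,T]$.

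Finally, we subtract the equations for consecutive iterates and apply (\ref{Eq:base}) and (\ref{Eq:elem}). The differences of the coefficients multiply derivatives of $z_n$ of order at most two, which are bounded. The computation above, with $s=0$, gives
\[
{\cal N}_0(z_{n+1}-z_n)\le C\eta^{-1/2}{\cal N}_0(z_n-z_{n-1})\,.
\]
For large $\eta$ the sequence converges in this norm and, by interpolation, in every Sobolev norm. Its limit is a smooth fixed point that vanishes for $t\le0$ and satisfies $[z]_{10}\le\delta$. This proves Lemma~\ref{Lem:iter}.

\begin{thebibliography}{99}
\bibitem{lambda} O. Brodbeck, S. Frittelli, P. H\"ubner, and O. Reula, J. Math. Phys. {\bf 40}, 909 (1999).
\bibitem{GMCH} C. Gundlach, G. Calabrese, I. Hinder, and J. M. Mart\'{\i}n-Garc\'{\i}a, Class. Quantum Grav. {\bf 22}, 3767 (2005).
\bibitem{LSKOR} L. Lindblom, M. A. Scheel, L. E. Kidder, R. Owen, and O. Rinne, Class. Quantum Grav. {\bf 23}, S447 (2006), gr-qc/0512093.
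\bibitem{HV} P. Hintz and A. Vasy, Acta Math. {\bf 220}, 1 (2018).
\bibitem{HPV} P. Hintz, O. Petersen, and A. Vasy, arXiv:2508.06620.
\bibitem{Hintz} P. Hintz, {\em Constraint damping on subextremal Kerr spacetimes}, arXiv:2606.27658.
\bibitem{Det} S. Detweiler, Phys. Rev. D {\bf 35}, 1095 (1987).
\bibitem{YS} G. Yoneda and H. Shinkai, Phys. Rev. D {\bf 66}, 124003 (2002).
\bibitem{Fiske} D. R. Fiske, Phys. Rev. D {\bf 69}, 047501 (2004), gr-qc/0304024.
\bibitem{Cal} G. Calabrese, {\em A remedy for constraint growth in Numerical Relativity}, gr-qc/0404036.
\bibitem{Pas} V. Paschalidis, Phys. Rev. D {\bf 78}, 024002 (2008), arXiv:0704.2861.
\bibitem{DMSB} M. D. Duez, P. Marronetti, S. L. Shapiro, and T. W. Baumgarte, Phys. Rev. D {\bf 67}, 024004 (2003).
\bibitem{RP} C. A. Raithel and V. Paschalidis, arXiv:2204.00698.
\bibitem{Eti} Z. B. Etienne, arXiv:2404.01137.
\bibitem{FN} H. Friedrich and G. Nagy, Commun. Math. Phys. {\bf 201}, 619 (1999).
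\bibitem{KW} H.-O. Kreiss and J. Winicour, Class. Quantum Grav. {\bf 23}, S405 (2006), gr-qc/0602051.
\bibitem{KRSW} H.-O. Kreiss, O. Reula, O. Sarbach, and J. Winicour, Commun. Math. Phys. {\bf 289}, 1099 (2009), arXiv:0807.3207.
\bibitem{FS} G. Fournodavlos and J. Smulevici, arXiv:2006.01498.
\bibitem{KWB} A. M. Knapp, E. J. Walker, and T. W. Baumgarte, Phys. Rev. D {\bf 65}, 064031 (2002).
\bibitem{Fri} S. Frittelli, Phys. Rev. D {\bf 55}, 5992 (1997).
\bibitem{Dav} E. B. Davies, Amer. J. Math. {\bf 109}, 319 (1987).
\bibitem{Gou} E. Gourgoulhon, {\em 3+1 formalism and bases of numerical relativity}, gr-qc/0703035.
\bibitem{Evans} L. C. Evans, {\em Partial Differential Equations}, 2nd ed. (American Mathematical Society, Providence, 2010).
\bibitem{BS} S. Benzoni-Gavage and D. Serre, {\em Multi-dimensional Hyperbolic Partial Differential Equations} (Oxford University Press, Oxford, 2007).
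\end{thebibliography}

\end{document}
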